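# Higher-group structure of the instantonic symmetry in five-dimensional gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** In five-dimensional $PSU(N)$ Yang-Mills theory the instantonic symmetry is known to be extended by a condensation defect of the magnetic 2-form symmetry. We show that for even $N$ the two symmetries also form a non-split 3-group, and we find the extension and the Postnikov class for every simple gauge group. We compute the subgroup preserved by an 't Hooft surface and the charge of two linked surfaces. We then resolve the tension between the 2-group and the mixed 't Hooft anomaly of the $E_1$ theory: the infrared anomaly excludes a direct product and forces the 2-group. The anomalies of this 2-group form $\mathbb Z_8\times\mathbb Z_2$, and $E_1$ realizes an element of order eight. We give it in closed form, together with its generalization to the $SU(N)$ fixed points at Chern-Simons level $\pm N$. It follows that the ultraviolet completion of $SO(3)$ supersymmetric Yang-Mills theory has a 3-group symmetry with Postnikov class $c_2(SU(2)_I)+c_2(SU(2)_R)$.

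## 1 Introduction and summary of results

Gauge theories in five dimensions are free at long distances, and some of them are deformations of strongly coupled superconformal field theories (SCFTs) [3, 4]. Symmetries and anomalies are among the few exact links between the two regimes. The instantonic symmetry $U(1)_I^{(0)}$ is especially useful, because it is always present and can become non-Abelian at the fixed point.

In $SU(N)$ Yang-Mills (YM) theory, $U(1)_I^{(0)}$ has a mixed anomaly with the electric symmetry $\mathbb Z_N^{(1)}$ [5, 6, 7]. We write inflow functionals as $e^{2\pi i a}$, with $a\in\mathbb R/\mathbb Z$. Then

$$a_{\rm YM}=\frac{N-1}{2N}\int h\,\mathcal P(B)\,,\tag{1.1}$$

where $h$ is the first Chern class of the instantonic background, $B$ is the electric background and $\mathcal P$ is the Pontryagin square. Bertolini, Di Pietro, Lanza, Niro and Santaniello [1] showed that gauging $\mathbb Z_N^{(1)}$ turns (1.1) into a $\mathbb Z_N$ extension of $U(1)_I$. The extension is generated by a condensation defect and acts on linked 't Hooft surfaces. The mechanism was extended to other dimensions and other cubic anomalies in [2].

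These works also treat the $E_1$ SCFT, which completes $SU(2)$ supersymmetric Yang-Mills (SYM) and has instantonic symmetry $SO(3)_I$. Following [5, 6], they take its symmetry to be $SO(3)_I\times\mathbb Z_2^{(1)}$, with anomaly

$$\frac12\int w_2(V)\,\frac{\mathcal P(B)}{2}\,,\tag{1.2}$$

where $V$ is the $SO(3)_I$ bundle. On the other hand, the Coulomb branch and the M-theory construction point to a 2-group [8, 9],

$$\delta B=w_3(V)\,.\tag{1.3}$$

The problem of lifting (1.1) to this 2-group was raised in [8]. In [1] no lift was found, and it was suggested that the anomaly may invalidate the derivation of (1.3).

Our starting point is that for even $N$ the anomaly (1.1) has order $2N$, even on spin manifolds. In [1, 2] it is treated as having order $N$, which amounts to assuming that four-cycles in the six-dimensional bulk are spin. The missing factor of two is visible in five dimensions, and it has the following consequences.

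First, for even $N$ the extended instantonic symmetry of $PSU(N)$ YM forms a 3-group with the magnetic symmetry,

$$\delta C_3=\frac N2\,\tilde h^2 \mod N\,,\qquad h=N\tilde h\,,\tag{1.4}$$

where $C_3$ is the magnetic background. We determine the extension and the Postnikov class for every simple gauge group.

Second, no anomaly of $SO(3)_I\times\mathbb Z_2^{(1)}$ reduces to (1.1), so the infrared anomaly *requires* the 2-group (1.3). Its backgrounds are pairs $(V,x)$, with $x$ a lift of $w_2(V)$ to $\mathbb Z_4$, and its anomalies form the group $\mathbb Z_8\times\mathbb Z_2$. The anomaly of $E_1$ is

$$a_{E_1}=\frac1{48}\int x\,\big(x^2-3p_1(V)-p_1-12\,c_2(R)\big)\,,\tag{1.5}$$

where $p_1$ refers to the tangent bundle and $R$ is the $SU(2)_R$ bundle. We prove that (1.5) defines an invariant of order eight on all backgrounds, including those with torsion. We obtain the analogous formula for all $N$.

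Third, let $\widehat E_1$ be the SCFT obtained by gauging $\mathbb Z_2^{(1)}$. Its instantonic group is $SU(2)_I$, as found in [1], but this group is part of a 3-group,

$$\delta C_3=c_2(I)+c_2(R)\mod 2\,,\tag{1.6}$$

where $I$ is the $SU(2)_I$ bundle.

We also answer two questions about 't Hooft surfaces left open in [1]: which subgroup of $U(1)_I$ they preserve, and whether the charge of a link is given by the numbers of boxes of the two Young diagrams.

Several ingredients come from earlier work. Anomalies of 2-groups, and their computation from Chern-Simons terms, were developed in [12]. Higher groups generated by gauged topological terms appear in [13]. The Weyl-invariant Coulomb parameter is due to [14], and its relation to the 2-group to [8]. For the orbifolds $\mathbb C^3/\mathbb Z_{2N}$, an anomaly term cubic in a $\mathbb Z_{2N}$ field was obtained geometrically in [11]. We will see that for $N=2$ a function of $x$ and the metric alone cannot match (1.1), so the term $x\,p_1(V)$ is essential. Recently, [10] extracted anomalies of the 1-form symmetry, including those with $SU(2)_R$, and a criterion for 2-groups from the blow-up equations.

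The results on SCFTs assume, as in [1], that the 1-form symmetry is not emergent, and they use the standard description of the Coulomb branch. We do not study non-invertible defects.

In section 2 we fix conventions and use Maxwell theory as a warm-up. Section 3 treats YM theory and section 4 the fixed points. The bordism computations are in appendix A.

## 2 Five-dimensional Maxwell theory

All manifolds are spin. We use the standard description of an anomaly as a six-dimensional invertible theory [15]. It is determined by its values on closed spin six-manifolds $Y$ with background fields. If $X$ classifies the backgrounds, there is no perturbative anomaly, and $\Omega_6^{\rm Spin}(X)$ is finite, then the possible anomalies are the characters of $\Omega_6^{\rm Spin}(X)$. From now on, expressions of degree six are understood to be integrated over $Y$.

We need two integrality properties. For $u\in H^2(Y,\mathbb Z)$ and $v\in H^2(Y,\mathbb Z_2)$,

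$$u\,v^2=u^2v \mod 2\,,\tag{2.1}$$

$${\rm ind}(u)\equiv\frac{u^3}{6}-\frac{u\,p_1}{24}\in\mathbb Z\,.\tag{2.2}$$

The first holds because $Sq^2(uv)=w_2(Y)uv=0$ and $Sq^1u=0$. The second is the index theorem.

Two test manifolds will recur. One is $(S^2)^3$, with generators $u_1,u_2,u_3$ of $H^2$. The other is $\mathbb{CP}^3$, with generator $H$, $H^3=1$ and $p_1=4H^2$. It is spin, although its four-cycle $\mathbb{CP}^2$ is not.

Consider Maxwell theory with flux $\phi=[f/2\pi]$. The instanton charge $\frac12\oint\phi^2$ is an integer on every oriented hypersurface. The coupling to its background is defined by $\frac12h\phi^2$, which equals $\frac12$ on $\mathbb{CP}^3$ with $h=\phi=H$. This coupling is therefore ambiguous by a sign. By (2.1), a consistent one is

$$\tfrac12h\,\phi^2+\tfrac12h^2\phi\,,\tag{2.3}$$

an instance of the familiar quantization of five-dimensional Chern-Simons terms [16]. The added term is linear in $\phi$, so it is a source for the magnetic symmetry, with field strength $\frac12h^2$. When the magnetic symmetry is finite, this source becomes a Postnikov class.

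## 3 Global forms of five-dimensional Yang-Mills

### 3.1 The mixed 't Hooft anomaly

Let $G$ be simple and simply connected, and let $\Gamma$ be a subgroup of its center. We consider YM theory with no Chern-Simons or discrete theta term. Write $\Gamma=\Lambda_\Gamma/\Lambda$, where $\Lambda$ is the coroot lattice and $\Lambda_\Gamma$ is the cocharacter lattice of $G/\Gamma$. We normalize the inner product so that short coroots have length squared 2. A Cartan flux $\phi$ then has instanton density $\frac12(\phi,\phi)$.

For $\gamma=[\mu]$ and $\gamma'=[\mu']$ in $\Gamma$, define

$$q(\gamma)=\tfrac12(\mu,\mu)\,,\qquad \langle\gamma,\gamma'\rangle=(\mu,\mu')\qquad {\rm mod}\ 1\,.\tag{3.1}$$

In a background $B\in H^2(Y,\Gamma)$, the fractional part of the instanton density is the Pontryagin square $\mathcal P_q(B)\in H^4(Y,\mathbb R/\mathbb Z)$ [17]. The assignment $q\mapsto\mathcal P_q$ is additive and natural in $\Gamma$ (see appendix C of [12]). For integral classes $v_i$,

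$$\mathcal P_q\Big(\sum_i\gamma_iv_i\Big)=\sum_iq(\gamma_i)\,v_i^2+\sum_{i<j}\langle\gamma_i,\gamma_j\rangle\,v_iv_j\,.\tag{3.2}$$

The mixed anomaly is $h\,\mathcal P_q(B)$. For $SU(N)$ this is (1.1). Its value on $\mathbb{CP}^3$ with $h=B=H$ is $\frac{N-1}{2N}$, which has order $2N$ for even $N$.

This order can be detected by a five-dimensional transformation. View $S^3$ as $SU(2)$ and consider the diffeomorphism

$$(p,g)\mapsto(g\cdot p,\,g)\qquad\text{of }S^2\times S^3\,.\tag{3.3}$$

Its mapping torus is the projectivization of an $SU(2)$ bundle $W$ on $S^3\times S^1$ with $c_2(W)=1$. It is spin, because the vertical tangent bundle has $c_1=2H$, where $H$ is the hyperplane class. The relation $H^2=-c_2(W)$ gives $H^3=-1$.

Take $h=NH$ and $B=jH$. For even $N$, (3.3) multiplies the partition function by $(-1)^j$. Thus restricting $h$ to multiples of $N$ is not enough to make the sum over 't Hooft fluxes consistent.

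### 3.2 Gauging the 1-form symmetry: the 3-group

Let $n$ be the smallest positive integer such that $n\langle\cdot,\cdot\rangle=0$, and set

$$\epsilon=n\,q\,.\tag{3.4}$$

Since $q(\gamma+\gamma')-q(\gamma)-q(\gamma')=\langle\gamma,\gamma'\rangle$ and $2q(\gamma)=\langle\gamma,\gamma\rangle$, the function $\epsilon$ is a character of $\Gamma$ with $2\epsilon=0$. It is therefore an element of the magnetic symmetry group $\widehat\Gamma$. We claim that in the $G/\Gamma$ theory $U(1)_I$ is extended by $\mathbb Z_n$, and that

$$\delta C_3=\epsilon\,\tilde h^2\,,\qquad h=n\tilde h\,.\tag{3.5}$$

The background for any residual electric symmetry is set to zero.

To prove this, consider an arbitrary $m$-fold cover of $U(1)_I$, so that $h=m\tilde h$. Its 3-groups with $\widehat\Gamma^{(2)}$ are classified by $H^4(BU(1),\widehat\Gamma)=\widehat\Gamma$. They have $\delta C_3=\kappa\tilde h^2$ with $\kappa\in\widehat\Gamma$. The partition function is

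$$Z_{G/\Gamma}[A_1,C_3]\propto\sum_{b}Z_G[A_1,b]\,\exp\Big(2\pi i\int b\cup C_3\Big)\,.\tag{3.6}$$

Because $C_3$ is not closed, the last factor has its own inflow $-\tilde h^2\kappa(b)$. The field $C_3$ enters only through this factor. The sum is therefore consistent precisely when the total inflow can be removed by a counterterm built from $A_1$ and $b$, that is, when

$$m\,\tilde h\,\mathcal P_q(b)-\tilde h^2\kappa(b)=0\qquad\text{for all }(Y,\tilde h,b)\,.\tag{3.7}$$

On $(S^2)^3$ take $\tilde h=u_1$ and $b=\gamma u_2+\gamma'u_3$. Then (3.7) gives $m\langle\gamma,\gamma'\rangle=0$, so $n$ divides $m$. On $\mathbb{CP}^3$ take $\tilde h=H$ and $b=\gamma H$. Then (3.7) gives $\kappa=mq=\frac mn\epsilon$.

Conversely, suppose these two conditions hold. Write $\kappa=s/2$ for a homomorphism $s:\Gamma\to\mathbb Z_2$, and set $v=s(b)$. Additivity and naturality give $m\mathcal P_q(b)=\mathcal P_{s/2}(b)=\frac12v^2$. The left-hand side of (3.7) is then $\frac12(\tilde hv^2-\tilde h^2v)$, which vanishes by (2.1). This proves (3.5), with no assumption on torsion.

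The extension is generated by the $2\pi$ rotation $\mathcal C=U_I^{2\pi}$. As in [1], it is a condensation defect:

$$\mathcal C[\Sigma_4]=e^{2\pi i\oint\mathcal P_q(b)}=\frac1{|H^2(\Sigma_4,\Gamma)|}\sum_{c,\,b'}e^{2\pi i\oint\,[\,c\,\cup(b-b')+\mathcal P_q(b')\,]}\,,\tag{3.8}$$

with $c\in H^2(\Sigma_4,\widehat\Gamma)$ and $b'\in H^2(\Sigma_4,\Gamma)$. Its order is exactly $n$. Indeed $\frac12v^2$ vanishes on a spin four-manifold, while on $S^2\times S^2$ the class $\mathcal P_q(b)$ takes every value $\langle\gamma,\gamma'\rangle$. When $\epsilon\neq0$, the Postnikov class can be removed only by passing to a further double cover, whose extra element is the identity operator on every $\Sigma_4$.

Evaluating (3.1) on the minuscule coweights gives the following list, where $\ell=\gcd(k,N/k)$.

| $G/\Gamma$ | $q$ on generators | $n$ | $\epsilon\neq0$ |
|---|---|---|---|
| $SU(N)/\mathbb Z_k$ | $N(N-1)/2k^2$ | $k/\ell$ | $N$ even and $N/(k\ell)$ odd |
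| $Sp(N)/\mathbb Z_2$, semi-spin $Spin(4N)/\mathbb Z_2$ | $N/4$ | 2 for odd $N$, 1 for even $N$ | $4\nmid N$ |
| $SO(N)$, $N\ge5$ | $1/2$ | 1 | always |
| $PSO(2N)$, $N\ge3$ | $N/8$ | 4 for odd $N$, 2 for even $N$ | $4\nmid N$ |
| $E_6/\mathbb Z_3$ | $2/3$ | 3 | never |
| $E_7/\mathbb Z_2$ | $3/4$ | 2 | always |

For $k=N$ we obtain (1.4). This class remains non-trivial on the subgroup $\mathbb Z_N$ generated by $\mathcal C$, since $\tilde h^2$ generates $H^4(B\mathbb Z_N,\mathbb Z_N)$. It differs from the 3-group of [1, 7], which involves the residual electric background and is absent for $PSU(N)$. The $SO(N)$ theories show that the 3-group can occur with no extension at all.

### 3.3 Action of the instantonic symmetry on 't Hooft surfaces

We use the standard disorder definition [18] of the surface $H^\mu[\Sigma_2]$, with $0\neq\mu\in\Lambda_\Gamma$ and no added worldsheet fields. On a small tube $S^2\times\Sigma_2$, the gauge bundle is the Dirac monopole of charge $\mu$, twisted by an arbitrary bundle on $\Sigma_2$ for the centralizer of $\mu$. Topologically, the latter reduces to a Cartan flux $\lambda\in\Lambda_\Gamma$.

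The instanton number on the tube is $(\mu,\lambda)$. Hence, in the sector $\lambda$,

$$U_I^\alpha[S^2\times\Sigma_2]\,H^\mu[\Sigma_2]=e^{i\alpha(\mu,\lambda)}\,H^\mu[\Sigma_2]\,.\tag{3.9}$$

A rotation thus shifts a worldsheet theta angle, as in the breaking of Chern-Weil symmetries by monopoles [21]. The surface is invariant exactly when the phase is trivial for all $\lambda$.

For $PSU(N)$, let $\mu_1\geq\dots\geq\mu_N=0$ be the rows of the Young diagram. Let $|\mu|$ be its number of boxes and $g=\gcd(\mu_i)$. Then

$$(\mu,\lambda)=\sum_i\mu_i\lambda_i-\frac{|\mu|}{N}\sum_i\lambda_i\,,\qquad\lambda\in\mathbb Z^N\,.\tag{3.10}$$

These values are generated by $g$ and $|\mu|/N$. Since $\alpha\sim\alpha+2\pi N$, the preserved subgroup is

$$\mathbb Z_{\gcd(|\mu|,\,Ng)}\,.\tag{3.11}$$

It is always finite, and it is trivial for the fundamental representation. One may instead ask for invariance up to dressing by a magnetic symmetry defect. Then only $\lambda\in\Lambda$ matters, $(\mu,\Lambda)=g\mathbb Z$, and the subgroup is $\mathbb Z_{Ng}$. For $g=1$ this is the possibility favored in [1].

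Now take two spheres forming a Hopf link in $S^5$, with charges $\mu$ and $\mu'$. Their complement is $S^2\times S^2$ times an interval. The fluxes through the two factors are $\mu,\lambda$ at one end and $\lambda',\mu'$ at the other.

A bundle on $S^2\times S^2$ is classified by its 't Hooft fluxes and its instanton number $Q$. The two ends can therefore be joined if and only if $\lambda\in\mu'+\Lambda$, $\lambda'\in\mu+\Lambda$ and $Q=(\mu,\lambda)=(\lambda',\mu')$. The allowed values of $Q$ form the set $(\mu,\mu')+(g\mathbb Z\cap g'\mathbb Z)$. Since $gg'$ divides $\sum_i\mu_i\mu'_i$, this set is

$$Q\in-\frac{|\mu||\mu'|}{N}+{\rm lcm}(g,g')\,\mathbb Z\,.\tag{3.12}$$

The box-counting formula conjectured in [1] is thus exact for $\alpha\in\frac{2\pi}{{\rm lcm}(g,g')}\mathbb Z$. Any other rotation weighs different sectors with different phases, so the link has no definite charge under it.

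## 4 Supersymmetric theories and the global forms of the $E_1$ SCFT

We consider $SU(N)$ SYM at Chern-Simons level $-N$; level $+N$ follows by charge conjugation. For $N=2$ this is the theory completed by $E_1$. For every $N$, the symmetry $U(1)_I$ becomes the maximal torus of $SO(3)_I$ at the fixed point [8, 19]. We ignore the anomaly of $SU(2)_R$ alone.

On the Coulomb branch the Chern-Simons terms are one-loop exact [3, 4]. Let $\phi_i$ be the Cartan fluxes, with $\sum_i\phi_i=0$, and set $\phi_{ij}=\phi_i-\phi_j$. The gauginos of each positive root contribute the degree-six part of $\frac12\hat A\,e^{\phi_{ij}}{\rm ch}(R)$. With $\omega\equiv p_1+12c_2(R)$, the $\phi$-dependent terms are

$$\mathcal I(\phi,h)=\mathcal I_3(\phi)+\frac h2\sum_i\phi_i^2-\frac{\omega}{24}\sum_{i<j}\phi_{ij}\,,\qquad \mathcal I_3=\frac16\sum_{i<j}\phi_{ij}^3-\frac N6\sum_i\phi_i^3\,.\tag{4.1}$$

The anomaly is the fractional part of the Chern-Simons polynomial. By appendix A.1, it is enough to evaluate it when $B$ has an integer lift. We may then take $\phi=B\nu$, where $\nu=(1,0,\dots,0)-\frac1N(1,\dots,1)$. This gives

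$$a_{\rm IR}(h,B)=(N-1)\Big[\frac{B^3}{3N}+\frac{hB^2}{2N}-\frac{B\,\omega}{24}\Big]\,.\tag{4.2}$$

For $N=2$ and trivial $R$, (2.2) reduces this to $\frac14hB^2$, which is (1.1).

### 4.1 The anomaly forces the 2-group

The 2-groups built from $SO(3)_I$ and $\mathbb Z_N^{(1)}$ are classified by $H^3(BSO(3),\mathbb Z_N)=\mathbb Z_{\gcd(2,N)}$. For even $N$ there is thus a single alternative to the direct product. We now exclude the direct product.

Suppose it were the symmetry of the SCFT, with 1-form background $B_{\rm UV}$. The infrared background may differ by a choice of fractionalization, $B=B_{\rm UV}+jh$. The Weyl reflection of $SO(3)_I$ reverses $h$ and fixes $B_{\rm UV}$. Therefore

$$(h,B)\quad\text{and}\quad(-h,\,B+rh)\,,\qquad r=-2j\,,\tag{4.3}$$

are the same ultraviolet background, and have the same anomaly.

Anomaly matching identifies this anomaly with (4.2), up to contact terms independent of $B$. So the following combination must vanish mod 1:

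$$a_{\rm IR}(-h,B+rh)-a_{\rm IR}(-h,rh)-a_{\rm IR}(h,B)=\frac{(N-1)(r-1)}{N}\,\big(hB^2+r\,h^2B\big)\,.\tag{4.4}$$

On $\mathbb{CP}^3$ with $h=B=H$, this requires $N$ to divide $r^2-1$. That is impossible when $N$ and $r$ are both even. Hence the 2-group is non-split for every even $N$.

For $N=2$ the argument uses only (1.1), and does not depend on supersymmetry. It shows that (1.2) cannot be given a meaning on all spin six-manifolds that matches the infrared anomaly.

The reflection also constrains YM theory without Chern-Simons terms. Suppose $U(1)_I$ is the Cartan subgroup of an $\mathfrak{su}(2)$ symmetry in a completion that retains $\Gamma^{(1)}$. Whatever the 2-group, the reflection acts as $(h,B)\mapsto(-h,B+\gamma_0h)$ for some $\gamma_0\in\Gamma$. On $(S^2)^3$ with $h=u_1$ and $B=\gamma u_2+\gamma'u_3$, it reverses the anomaly $\langle\gamma,\gamma'\rangle$. This requires $n\le2$, so such an enhancement is excluded for $SU(N\geq3)$, $Spin(4N+2)$ and $E_6$.

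### 4.2 The anomaly of the 2-group

Let $\mathbb G_N$ be the 2-group whose backgrounds are pairs $(V,x)$, with $x$ a lift of $w_2(V)$ to $\mathbb Z_{2N}$. It is the non-split 2-group for even $N$ and the direct product for odd $N$. For $N=2$, writing $x=2B+\tilde w_2$ with $\tilde w_2$ a cochain lift of $w_2(V)$ gives (1.3). We claim that the anomaly of the SCFT is

$$a_N=(N-1)\Big[\frac{x^3-3x\,p_1(V)}{24N}-\frac{x\,\omega}{48}\Big]\,.\tag{4.5}$$

For $N=2$ this is (1.5).

**Gauge invariance.** An integer lift of $x$ is the same as a $U(2)$ bundle $E$ with traceless adjoint $V$ and $c_1(E)=x$. It satisfies $p_1(V)=x^2-4c_2(E)$. Changing the lift replaces $E$ by $E\otimes L^N$, so that $x\to x+2Nc$ with $c=c_1(L)$. Under this change (4.5) shifts by

$$(N-1)\,c\,c_2(E)+\binom N2\big(xc^2-c\,c_2(R)\big)+N(N-1)\,{\rm ind}(c)+\frac{N(N-1)(2N-1)}{6}\,c^3\,.\tag{4.6}$$

Every term is an integer. By appendix A.1, (4.5) therefore extends uniquely to a bordism invariant of all backgrounds, including those in which $x$ has no integer lift.

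**Infrared matching.** On $U(1)_I\times\mathbb Z_N^{(1)}$ backgrounds, $x=2B+h$ and $p_1(V)=h^2$. Using $x^3-3xh^2=8B^3+12hB^2-2h^3$, we find

$$a_N=a_{\rm IR}(h,B)+f(h)\,,\qquad f(h)=-(N-1)\Big[\frac{h^3}{12N}+\frac{h\,\omega}{48}\Big]\,.\tag{4.7}$$

The function $f$ is a contact term for $U(1)_I$. Thus (4.5) is a lift of the kind sought in [1, 8].

**Derivation from the Coulomb branch.** We now show that the SCFT realizes this lift. On its Coulomb branch $SO(3)_I$ is unbroken, and only the Abelian vector multiplets are light. Their Chern-Simons polynomial is (4.1) plus a combination of $h^3$, $hp_1$ and $hc_2(R)$. It must be invariant under the Weyl reflection, which acts on fluxes as $(\phi,h)\mapsto(\phi+\nu'h,-h)$ for some vector $\nu'$.

Invariance of the terms linear in $h$ requires $\partial_{\nu'}\mathcal I_3=\sum_i\phi_i^2$. A direct computation gives

$$\partial_\nu\mathcal I_3=\frac12\sum_j(\phi_1-\phi_j)^2-\frac N2\phi_1^2+\frac12\sum_i\phi_i^2=\sum_i\phi_i^2\,.\tag{4.8}$$

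So $\xi=\nu'-\nu$ obeys $\partial_\xi\mathcal I_3=0$. Applying $\partial_\nu$ gives $(\xi,\phi)=0$ for all $\phi$, and hence $\nu'=\nu$.

The invariant flux is $\varphi=\phi+\frac h2\nu$. Expanding with the help of (4.8), one finds

$$\mathcal I(\phi,h)+f(h)=\mathcal I(\varphi,0)-\tfrac14h^2\varphi_1\,.\tag{4.9}$$

The right-hand side is Weyl invariant. No other background terms are possible, because the difference of two choices would be both odd and even in $h$. An invariant polynomial is determined by its restriction to the Cartan subalgebra, so the full polynomial is (4.9) with $h^2$ replaced by $p_1(V)$.

On the sublattice $\phi=B\nu$, the reflection exchanges $B+h$ and $B$. These are the Chern roots of $E$, and $\varphi=\frac x2\nu$. Substituting into (4.9) gives (4.5). By appendix A.1 these backgrounds determine the anomaly, which proves the claim.

**Uniqueness for $E_1$.** Set $N=2$ and turn off $R$. In appendix A.2 we show that

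$$\Omega_6^{\rm Spin}(B\mathbb G_2)=\mathbb Z_8\times\mathbb Z_2\,,\tag{4.10}$$

and that the general anomaly is $j\,a_2+\frac{j'}2{\rm ind}(x)$, with $j\in\mathbb Z_8$ and $j'\in\mathbb Z_2$. The anomalies built from $x$ and the metric alone are those with even $j$.

For $h=0$ the general anomaly reduces to $\frac{j'}2B^3$, so matching (1.1) requires $j'=0$. The $B$-dependent part is then $\frac j4hB^2$, so $j=1$ or $j=5$. These two values differ by $4a_2=\frac12w_2(V)^3$. The infrared anomaly therefore fixes the ultraviolet one up to a single term that involves only $SO(3)_I$. The Coulomb branch selects $j=1$.

The phase $e^{2\pi ia_2}$ also provides the gauge-invariant weight for a symmetry topological field theory of flat $\mathbb G_2$ connections, which was missing in [1]. It is defined on configurations obeying (1.3). We do not give an off-shell cochain action for it.

### 4.3 Gauging the 1-form symmetry: the $\widehat E_1$ theory

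Applying section 3.2 to the subgroup $U(1)_I$ shows that $SO(3)_I$ must be extended to $SU(2)_I$ when $\mathbb Z_2^{(1)}$ is gauged. For an $SU(2)_I$ bundle we have $x=2B$ and $p_1(V)=-4c_2(I)$. Equations (1.5) and (2.2) then give

$$a_{E_1}=\tfrac12B\,\big(c_2(I)-c_2(R)\big)\,.\tag{4.11}$$

Both sides are bordism invariants, so by appendix A.1 this holds for every $B\in H^2(Y,\mathbb Z_2)$.

The anomaly survives the extension, whereas (1.2) would vanish. It is linear in $B$, so it is canceled in (3.6) by imposing (1.6). Evaluating on $S^2\times S^4$, with $B$ on the first factor and an instanton on the second, shows that no other Postnikov class cancels it. This proves (1.6). On the Cartan subgroup $c_2(I)=-\tilde h^2$, and we recover (1.4) for $N=2$.

The Higgs branch $\mathbb C^2/\mathbb Z_2$ of $E_1$ gives an independent check. At a generic point, $SU(2)_I\times SU(2)_R$ is broken to its diagonal subgroup. The only light field is a free hypermultiplet, on which $\mathbb Z_2^{(1)}$ does not act. Accordingly, (4.11) vanishes for $I=R$. Without the term $Bc_2(I)$, the gaugino contribution $\frac12Bc_2(R)$ would be left unmatched by this field.

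Equation (1.6) has two direct consequences. First, $\widehat E_1$ cannot be placed on $S^1\times S^4$ with an odd total number of $SU(2)_I$ and $SU(2)_R$ instantons. In particular, $SU(2)_I$ cannot be gauged by itself.

Second, a surface operator odd under $\mathbb Z_2^{(2)}$ couples to $e^{i\pi\int C_3}$ on a filling. By (1.6), this factor transforms as a Chern-Simons term of half-integer level. If the surface preserves $SU(2)_I$, its two-dimensional anomaly $k\,c_2(I)$ must therefore have $k\in\frac12+\mathbb Z$, which is impossible for a stand-alone two-dimensional theory. The same holds for $SU(2)_R$. This agrees with the Coulomb branch, where (4.9) contains $\varphi_1c_2(I)$ and the minimal 't Hooft surface has $\oint\varphi_1=\frac12$.

## A Bordism computations

We use the following standard facts [20]. The groups $\Omega_d^{{\rm Spin}^c}$ are $\mathbb Z,0,\mathbb Z,0,\mathbb Z^2$ for $d=0,\dots,4$, and $\Omega_6^{\rm Spin}=0$. In degree four, $c_1^2$ and the Dirac index give an isomorphism with $\mathbb Z^2$. For a pointed space $Z$,

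$$\widetilde\Omega_d^{\rm Spin}(Z\wedge BU(1))=\widetilde\Omega_{d-2}^{{\rm Spin}^c}(Z)\,.\tag{A.1}$$

### A.1 Integer lifts suffice

Regard $K=BU(1)$ as a topological Abelian group. Let $P\to X$ be a principal $K$-bundle, where $P$ is connected and, up to homotopy, has only even-dimensional cells. We show that

$$\Omega_6^{\rm Spin}(X)=\Omega_6^{\rm Spin}(P)\big/\big\langle\,[Y,e\cdot L]-[Y,e]\,\big\rangle\,,\tag{A.2}$$

where $e:Y\to P$ and $L$ is a line bundle on $Y$.

The space $X$ is the realization of the simplicial space $P\times K^i$. The skeletal filtration gives a spectral sequence [20]

$$E^1_{i,j}=\widetilde\Omega_j^{\rm Spin}(P_+\wedge K^{\wedge i})\ \Rightarrow\ \Omega_{i+j}^{\rm Spin}(X)\,,$$

whose first differential is the alternating sum of the face maps. By connectivity, $E^1_{i,j}=0$ for $j<2i$. By (A.1) and the assumption on the cells, $E^1_{1,5}=E^1_{2,5}=0$.

In total degree six this leaves $E^1_{0,6}$ and $E^1_{2,4}=\mathbb Z$. The latter is generated by $S^2\times S^2$, with a constant map $e$ and the unit line bundles $L_1,L_2$ of the two factors. Its differential is

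$$(e\cdot L_1,L_2)-(e,L_1L_2)+(e,L_1)\,.$$

The invariant $\int c_1(L)^2$ of pairs $(e,L)$ takes the value $-2$ on this element. The differential is therefore injective, and $E^2_{2,4}=0$.

The only differential that can reach $E_{0,6}$ comes from $E^1_{1,6}$. Its image is the subgroup in (A.2), which completes the proof.

We apply (A.2) to $BU(1)\to K(\mathbb Z_N,2)$ and to $BU(2)\to B\mathbb G_N$, with spectator factors $BU(1)$ or $BSU(2)$ where needed. The second map is the pullback of $K(\mathbb Z,2)\to K(\mathbb Z_{2N},2)$ along $x$, and $K$ acts by $E\mapsto E\otimes L^N$.

### A.2 The anomalies of the $E_1$ 2-group

For a $U(2)$ bundle $E$ with $x=c_1(E)$, define

$$t_1=x^3\,,\qquad t_2={\rm ind}(x)\,,\qquad t_3=\tfrac12x\,c_2(E)\,.$$

We first show that $t=(t_1,t_2,t_3)$ identifies $\Omega_6^{\rm Spin}(BU(2))$ with $\mathbb Z^3$. The determinant splits off $\Omega_6^{\rm Spin}(BU(1))=\Omega_4^{{\rm Spin}^c}$, on which $t_1$ and $t_2$ are the two standard invariants.

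The other summand is the reduced bordism group of $BU(2)/BU(1)$. Through dimension seven this space has one four-cell and one six-cell, dual to $c_2$ and $c_1c_2=Sq^2c_2$. In this range it is therefore $\Sigma^2\mathbb{CP}^2$. The summand is thus $\widetilde\Omega_4^{\rm Spin}(BU(1))=\mathbb Z$. Its generator $S^2\times S^2$ has degree two on the top cell, so $t_3$ maps the summand isomorphically to $\mathbb Z$.

Under $E\mapsto E\otimes L^2$, we have $x\to x+4c$ and $c_2\to c_2+2xc+4c^2$. Hence

$$\begin{aligned}\Delta t_1&=12x^2c+48xc^2+64c^3\,,\\ \Delta t_2&=2x^2c+8xc^2+10c^3+4\,{\rm ind}(c)\,,\\ \Delta t_3&=x^2c+6xc^2+8c^3+2c\,c_2(E)\,.\end{aligned}\tag{A.3}$$

It follows that

$$t_1+4t_3 \bmod 8\qquad\text{and}\qquad t_2\bmod 2\tag{A.4}$$

are invariant. To see that there are no further invariants, consider the following configurations.

| Configuration | $\Delta t$ |
|---|---|
| $S^2\times S^4$, $x=0$, $c\,c_2(E)=1$ | $(0,0,2)$ |
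| $E$ trivial, $c^3=0$, ${\rm ind}(c)=1$ | $(0,4,0)$ |
| $E$ trivial, $c^3=1$, ${\rm ind}(c)=0$ | $(64,10,8)$ |
| $(S^2)^3$, $x=u_1+u_2$, $c=u_3$, $c_2(E)=0$ | $(24,4,2)$ |
| $\mathbb{CP}^3$, $x=c=H$, $c_2(E)=0$ | $(124,20,15)$ |

Modulo the first two rows, the remaining three are $(64,2,0)$, $(24,0,0)$ and $(124,0,1)$. Since $\gcd(128,24)=8$, the lattice of relations contains $(8,0,0)$. It then also contains $(0,2,0)$ and $(4,0,1)$. These three vectors generate the kernel of (A.4). By (A.2), this proves (4.10).

Finally, with $R$ turned off, substitute $p_1(V)=x^2-4c_2(E)$ and $xp_1=4t_1-24t_2$ into (1.5). This gives

$$a_2=-\tfrac18(t_1+4t_3)+\tfrac12t_2\mod 1\,.\tag{A.5}$$

So $a_2$ has order eight, and together with $\frac12t_2$ it generates all characters. The character $j\,a_2+\frac{j'}2t_2$ is independent of $t_3$ exactly when $j$ is even.
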